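\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage{hyperref}

\title{The parity of the genus of configuration curves\\ on spheres and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\maketitle

\begin{abstract}
Schicho, Tewari and Warren proved that the generic configuration curve of a one-degree-of-freedom graph in the plane has genus zero or odd genus. We prove that the same is true on the two-dimensional sphere, and that it is false in every Euclidean space of dimension at least three and on every sphere of dimension at least four. In three-space there is a counterexample with eleven vertices. On the remaining space, the three-dimensional sphere, we prove the statement for irreducible configuration curves.
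\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph, and let $M$ be either $\C^d$ or the complex unit sphere $S^d\subset\C^{d+1}$. Prescribe a generic length for every edge, and consider the placements of $V$ in $M$ with these lengths, up to orientation preserving isometries. When they form a curve, $G$ is called a \emph{one degree of freedom} (1-dof) graph in $M$, and the curve is its \emph{generic configuration curve}. All components of this curve have the same genus. Hyperbolic space has the same complexification as the sphere, so it needs no separate treatment.

For $M=\C^2$, Schicho, Tewari and Warren gave an algorithm for the genus \cite{STW24}. In \cite{STW26} they proved that the genus is odd, unless $G$ consists of two rigid graphs sharing a vertex. Their proof makes every rigid subgraph collinear, so that reflection acts on a single component, and then applies the Riemann--Hurwitz formula. To see that this specialisation keeps the genus they use tropical linear spaces, which come from the factorisation $x^2+y^2=(x+iy)(x-iy)$. This raises two questions.
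\begin{itemize}
\item Does the theorem depend on the curvature of the plane?
\item Does it depend on the dimension?
\end{itemize}

For the first question we keep the collinear realisations of \cite{STW26}, but we only approach them along a formal arc. The reflection then twists the generic curve itself into a curve over $\C((t))$ without points of odd degree, and such a curve has odd genus. No comparison of two genera is needed. We also use the degeneration of the sphere to the plane, which Dewar and Grasegger \cite{DG} applied to realisation numbers.

For the second question the new phenomenon is that, from dimension three on, the reflection can fix points \emph{at infinity} of the configuration curve. We count these points for some bipartite graphs and their extensions. (The parity of realisation numbers of rigid graphs is a related but different problem; see \cite{DNS}.) The result is the following.

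\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Let $G$ be a 1-dof graph in $S^2$ or in $\C^2$, and let $C$ be a component of its generic configuration curve. Then $g(C)$ is odd, unless $G$ consists of two minimally rigid subgraphs with one common vertex, in which case $g(C)=0$.
\item[(b)] In $\C^d$ for every $d\ge3$, and in $S^d$ for every $d\ge4$, there is a 1-dof graph whose generic configuration curve is irreducible of positive even genus. In $\C^3$ there is such a graph with eleven vertices, and there are such graphs of arbitrarily large genus.
\item[(c)] Let $G$ be a 1-dof graph in $S^3$, and let $C$ be a component of its generic configuration curve which is mapped to itself by reflection. Then $g(C)$ is odd, unless $G$ is $K_4$ minus an edge, in which case $g(C)=0$.
\end{enumerate}
\end{theorem}

The planar case of (a) is the theorem of \cite{STW26}, of which we obtain a new proof. By (b), the plane is the only Euclidean space of dimension at least two in which that theorem holds. For irreducible configuration curves the answer is complete on spheres too: the genus is always zero or odd exactly when $M$ is $\C^2$, $S^2$ or $S^3$.

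\section{Preliminaries}

\subsection{Standard definitions}

We write $x\cdot y$ for the standard bilinear form, $|x|^2=x\cdot x$, and $Q[x]=x\cdot Qx$. Throughout, $d\ge2$ and $|V|\ge d+1$. For a realisation $p\in M^V$ we put $\ell_{vw}=|p_v-p_w|^2$ in $\C^d$ and $\ell_{vw}=p_v\cdot p_w$ in $S^d$, and call these numbers \emph{lengths}. The \emph{volumes} of $p$ are the determinants $\det(p_{v_1}-p_{v_0},\dots,p_{v_d}-p_{v_0})$, respectively $\det(p_{v_0},\dots,p_{v_d})$.

Let $X_G$ be the closure of the image of $M^V$ under all lengths and volumes. It is an irreducible variety defined over $\Q$. Its points with a nonzero volume are the spanning realisations, up to orientation preserving isometries. The graph is 1-dof if the \emph{edge map} $(\ell_e)_{e\in E}:X_G\to\C^E$ is dominant and $|E|=d|V|-\binom{d+1}2-1$.

A tuple is \emph{generic} if its entries are algebraically independent over $\Q$, or over another field when one is specified. We write $C_G$ for the smooth projective model, possibly disconnected, of the fiber of the edge map over a generic point $\lambda$. This fiber is irreducible over $\Q(\lambda)$. Hence any component of any generic fiber can be carried to any other by a field automorphism of $\C$, and no component lies in a proper subvariety of $X_G$ defined over $\Q$.

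\subsection{The reflection}

Reflection induces an involution $\iota$ of $X_G$, which fixes all lengths and negates all volumes. It acts on $C_G$, and it is not the identity on any component. A \emph{fixed point} always means a point of $C_G$ fixed by $\iota$. Since $\iota$ is defined over $\Q$, all components have the same number $F$ of fixed points. If $\iota(C)=C$, for instance if $F>0$, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
g(C)=2g(C/\iota)-1+\frac F2 .
\end{equation}
So $F$ is even, and in this case $g(C)$ is even if and only if $F\equiv2\pmod4$.

\subsection{Symmetric points}

Let $K=\C((t))$ and $L=\C((\tau))$ with $\tau^2=t$. For odd $m$, let $x\mapsto\bar x$ be the automorphism $\tau^{1/m}\mapsto-\tau^{1/m}$ of $L_m=\C((\tau^{1/m}))$. An $L_m$-valued point $x$ of a complex variety with an involution $\iota$ is called \emph{symmetric} if $\iota(\bar x)=x$. The next lemma rests on the known fact that the index of a smooth proper variety over $K$ divides $\chi(\mathcal O)$; see \cite{ELW}. We include the short argument for curves.

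\begin{lemma}\label{lem:index}
Let $U\to Y$ be an equivariant morphism of complex quasi-projective varieties with involutions. Let $y\in Y(L)$ be symmetric, and suppose that the fiber $U_y$ is a smooth geometrically irreducible curve of geometric genus $g$. If $U_y$ has no symmetric $L_m$-valued point for any odd $m$, then $g$ is odd.
\end{lemma}

\begin{proof}
The semilinear involution $x\mapsto\iota(\bar x)$ descends $U_y$ to a curve $C^\circ$ over $K$. The only extension of $K$ of degree $m$ is $K_m=\C((t^{1/m}))$, and by assumption $C^\circ(K_m)$ is empty for odd $m$. The same holds for the smooth completion $C$, since by the implicit function theorem $C(K_m)$ is empty or infinite. So all closed points of $C$ have even degree.

Take a regular projective model of $C$ over $\C[[t]]$, with canonical class $\omega$. A transversal through a general point of a component of multiplicity $m$ of the special fiber gives a closed point of $C$ of degree $m$. Therefore the special fiber is $2Z$ for an effective divisor $Z$, and $Z^2=0$. By adjunction \cite[Section 9.1]{Liu},
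\[2g-2=\omega\cdot2Z=2(\omega\cdot Z+Z^2)=-4\chi(\mathcal O_Z).\qedhere\]
\end{proof}

\section{Twisting the fibers of the subgraph map}

In this section we prove Theorem~\ref{thm:main}(a). Dominance of the edge map, in $S^2$ or $\C^2$, forces $|E'|\le2|V'|-3$ for all subgraphs with $|V'|\ge2$. By the Pollaczek-Geiringer--Laman theorem \cite{Laman}, $G$ is a minimally rigid graph of the plane with one edge removed. In particular $G$ is connected. Its maximal minimally rigid subgraphs $G_i=(V_i,E_i)$, $i=1,\dots,r$, partition $E$, so
\begin{equation}\label{eq:count}
\sum_{i=1}^r(|V_i|-1)=\frac{|E|+r}2=|V|-2+\frac r2 .
\end{equation}
If $r=2$, then $G_1$ and $G_2$ share exactly one vertex. Each component of $C_G$ is then parametrised by the rotations about this vertex, and has genus zero. From now on $r>2$.

\subsection{Varying the curvature}

For $\kappa\in\C$ and two points of $\C^2$ we define
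\[\ell_\kappa\big((u_1,v_1),(u_2,v_2)\big)=\frac{(u_1-u_2)(v_1-v_2)}{(1+\kappa u_1v_1)(1+\kappa u_2v_2)}.\]
For $\kappa=0$ this is the squared distance in the plane, with $u=x+iy$ and $v=x-iy$. For $\kappa\neq0$, the function $1-2\kappa\ell_\kappa$ is the inner product on $S^2$ in scaled stereographic coordinates. The function $\ell_\kappa$ is preserved by the rotations $(u,v)\mapsto(\theta u,\theta^{-1}v)$, by the reflection $(u,v)\mapsto(v,u)$, and by the orientation preserving maps
\[(u,v)\mapsto\Big(\frac{u-u_0}{1+\kappa v_0u},\ \frac{v-v_0}{1+\kappa u_0v}\Big).\]

Let $H$ be a graph with a marked edge. These maps bring a general realisation of $H$ into a unique normal form, in which the marked edge joins $(0,0)$ to some $(1,c)$. We write the position of a vertex $w$ as $(u_w,cu'_w)$. Let $R_H$ be the affine space whose coordinates are $c$ and the $u_w,u'_w$ for $w$ outside the marked edge. The reflection $\iota$ acts on $R_H$ by fixing $c$ and exchanging $u_w$ with $u'_w$.

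Mark an edge in each $G_i$, and use the marked edge of $G_1$ for $G$. Put $\cR=\prod_iR_{G_i}$. Restricting a realisation to each $G_i$ and passing to normal forms gives the \emph{subgraph map}
\[S:R_G\times\C\dashrightarrow\cR\times\C,\]
which preserves the last coordinate $\kappa$ and commutes with $\iota$. Let $U$ be an $\iota$-invariant open set which meets $\{\kappa=0\}$ and on which no denominator in $S$ or in the lengths vanishes. We need the following theorem of Lubbes, Makhul, Schicho and Warren \cite{LMSW}, in the form stated in \cite[Section 2.3]{STW26}.

\begin{theorem}[\cite{LMSW}]\label{thm:LMSW}
For $\kappa=0$, the subgraph map $R_G\dashrightarrow\cR$ is dominant and its generic fiber is geometrically irreducible.
\end{theorem}

Thus $S$ is a submersion at a general point of $U\cap\{\kappa=0\}$, and so is dominant. The edge lengths define a generically finite map $\cR\dashrightarrow\C^E$ for $\kappa=0$, hence also for generic $\kappa$. So the components of the generic fiber of $S$ are components of the generic configuration curve in $S^2$.

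We do not claim that this fiber is irreducible. Instead, let $Y$ be the normalisation of $\cR\times\C$ in the algebraic closure of its function field inside $\C(U)$. Then $S$ factors equivariantly as $U\to Y\to\cR\times\C$. The second map is finite, and the first has a smooth, geometrically irreducible generic fiber.

\subsection{A fiber without symmetric points}

For $\kappa=0$, the edge lengths of the $\iota$-fixed points of $R_G$ depend on $|V|-1$ parameters. Those of the $\iota$-fixed points of $\cR$ fill a set of dimension $\sum_i(|V_i|-1)$, as the lengths on a spanning tree of each $G_i$ are independent. By \eqref{eq:count} the second number is larger; this is the dimension count of \cite{STW26}. So we can choose an $\iota$-fixed point $\rho_0\in\cR$, with nonzero $c$-coordinates, whose planar edge lengths are not those of any $\iota$-fixed point of $R_G$.

The involution of $\cR$ is linear, and $\C[[t]]$ has infinite transcendence degree over $\C$. Hence there is a symmetric point $\rho\in\cR(\C[[\tau]])$ which is generic over $\C$ and satisfies $\rho(0)=\rho_0$.

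\begin{lemma}\label{lem:nopoint}
Let $\kappa\in t\C[[t]]$ and let $m$ be odd. No symmetric point of $U(L_m)$ lies over $(\rho,\kappa)$.
\end{lemma}

\begin{proof}
At such a point $u'_w=\bar u_w$ for all $w$, and $c$ is a unit, being the $c$-coordinate of $G_1$. The length $\ell_e$ of an edge is determined by $(\rho,\kappa)$. It is a power series whose constant term is the planar length of $e$ in $\rho_0$. For $e=\{v,w\}$ we have
\[c\,(u_v-u_w)(\bar u_v-\bar u_w)=\ell_e\,(1+\kappa c\,u_v\bar u_v)(1+\kappa c\,u_w\bar u_w).\]
If $\ord u_w\ge0>\ord u_v$, then the left side has order $2\ord u_v$ and the right side has larger order, which is impossible. Starting from the marked edge and using connectedness, we get $\ord u_v\ge0$ for all $v$. The constant terms now form an $\iota$-fixed point of $R_G$ with the planar edge lengths of $\rho_0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
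If $\kappa\in\C[[t]]$ has sufficiently large order, then $(\rho,\kappa)$ lifts to a symmetric point of $Y(L)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset Y$ be the closure of the image of $U\cap\{\kappa=0\}$. It is $\iota$-invariant, and by Theorem~\ref{thm:LMSW} it maps birationally to $\cR\times\{0\}$. So $(\rho,0)$ has a unique lift $y_0\in\Sigma(L)$. It is symmetric, and it is a generic point of $\Sigma$.

Near a general point of $U\cap\{\kappa=0\}$, the map $S$ is analytically a projection with discs as fibers. The map to $Y$ is constant on these discs, so it gives a local holomorphic section of $Y\to\cR\times\C$. As $Y$ is normal, hence locally irreducible, this section is a local isomorphism. Therefore $Y\to\cR\times\C$ is \'etale at $y_0$.

By the inverse function theorem over $L$, for small $\kappa$ the point $(\rho,\kappa)$ has a unique lift $y$ which is $\tau$-adically close to $y_0$. The point $\iota(\bar y)$ is another such lift, so $y$ is symmetric.
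\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For the sphere, choose $\kappa\in t\C[[t]]$ of large order and transcendental over $\C(\rho)$. The lift $y$ from Lemma~\ref{lem:lift} is a generic point of $Y$. So $U_y$ is smooth and geometrically irreducible, and has the genus we want. This genus is odd by Lemmas~\ref{lem:index} and~\ref{lem:nopoint}. For the plane, apply these two lemmas to the fiber of $S$ over $(\rho,0)$.
\end{proof}

\section{Bipartite graphs at infinity}\label{sec:bip}

Let $K_{m,n}$ have vertices $a_1,\dots,a_m$ and $b_1,\dots,b_n$, and let $K_{6,8}^-$ be $K_{6,8}$ without the edges $a_6b_6$, $a_6b_7$, $a_6b_8$. We treat three cases together:
\[G=K_{4,5}\text{ in }\C^3,\qquad G=K_{6,8}^-\text{ in }\C^4,\qquad G=K_{6,8}^-\text{ in }S^4.\]
In each case $|E|=d|V|-\binom{d+1}2-1$, and $m+n=N-1$ where $N=\binom{d+2}2$. The link between bipartite frameworks and quadrics goes back to Bolker and Roth \cite{BR}, and the rank factorisation below is standard in sensor calibration \cite{KBTA}.

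\subsection{A curve of quadrics}

Let $W$ be the space of polynomials $f(x)=Q[x]+2u\cdot x+k$ on $\C^\delta$, with $Q$ symmetric. Here $\delta=d$ in the Euclidean cases. In the spherical case $\delta=d+1$, and we require $u=0$ and $k=0$. Thus $\dim W=N$. If $Q$ is invertible, the Legendre transform of $f$ is $f^*(y)=Q^{-1}[y-u]-k$. We have $f^{**}=f$, and for $Q=T^\top T$,
\begin{equation}\label{eq:legendre}
f(x)+f^*(y)-2x\cdot y=|Tx-T^{-\top}(y-u)|^2 .
\end{equation}
Fix generic parameters $\alpha_i,\beta_j\in\C^\delta$ and $c_i,c'_j\in\C$, for $i\le m$ and $j\le n$, and define
\[\Gamma=\{f\in W:\ \det Q\ne0,\ \ f(\alpha_i)=c_i,\ \ f^*(\beta_j)=c'_j\ \text{ for all }i,j\}.\]
By generic smoothness, $\Gamma$ is empty or a smooth curve.

\begin{lemma}\label{lem:gamma}
Suppose that $\Gamma$ is not empty. Then $\Gamma$ is irreducible, $G$ is 1-dof, and $C_G$ is the smooth model of the double cover of $\Gamma$ given by $\sqrt{\det Q}$, with deck transformation $\iota$.
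\end{lemma}

\begin{proof}
In the Euclidean cases put $\lambda_{ij}=c_i+c'_j-2\alpha_i\cdot\beta_j$. The numbers $\lambda_{ij}-\lambda_{i1}-\lambda_{1j}+\lambda_{11}$, for $i,j\ge2$, form a generic matrix of rank $d$, independent of the $\lambda_{i1}$ and $\lambda_{1j}$. So the $\lambda_{ij}$ on the edges of $G$ are generic. In any realisation, the same combinations of lengths form the matrix $-2(a_i-a_1)\cdot(b_j-b_1)$, of rank at most $d$. Hence a realisation with edge lengths $\lambda_{ij}$ also has length $\lambda_{ij}$ on the deleted edges, if there are any. By uniqueness of rank factorisations it is, after a translation, of the form
\[a_i=T\alpha_i,\qquad b_j=T^{-\top}(\beta_j-u).\]
By \eqref{eq:legendre}, such a placement has the right lengths if and only if $f\in\Gamma$ for some $k$, which is then unique. In the spherical case the same argument applies to the generic rank five matrix $\lambda_{ij}=\alpha_i\cdot\beta_j/(\sqrt{c_i}\sqrt{c'_j})$, with $a_i=T\alpha_i/\sqrt{c_i}$ and $b_j=T^{-\top}\beta_j/\sqrt{c'_j}$. In all cases $T$ is determined up to rotation by $Q$ and $\det T=\pm\sqrt{\det Q}$.

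For irreducibility, consider all tuples $(f,\tilde f,\alpha,\beta)$ such that $f-\tilde f$ vanishes at each $\alpha_i$ and $f^*-\tilde f^*$ vanishes at each $\beta_j$. The curve $\Gamma$ depends on $(N-1)(\delta+1)$ parameters, and $\Gamma\times\Gamma$ is the generic fiber of this variety over the parameter space. The part where both differences are irreducible quadrics is irreducible, of dimension $2N+(N-1)(\delta-1)=(N-1)(\delta+1)+2$. The rest, including the part $f=\tilde f$, has smaller dimension. So $\Gamma\times\Gamma$ is irreducible over the field of parameters. The union of the squares of the components of $\Gamma$ is defined over that field, so there is only one component.
\end{proof}

The fixed points therefore correspond to the places of $\Gamma$ at which $\det Q$ has odd order.

\subsection{The boundary}

Write $h(y)=P[y]+2v\cdot y+k'$ for a second element of $W$. Let $Z\subset\PP(W\oplus\C)^2$ be the set of pairs $(f:s),(h:s')$ satisfying
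\[QP=ss'I,\qquad Pu+sv=0,\qquad Qv+s'u=0,\qquad u\cdot v+s'k+sk'=0 .\]
Its part with $s=s'=1$ is the graph of the Legendre transform, and the equations of $\Gamma$ extend to
\begin{equation}\label{eq:cond}
f(\alpha_i)=c_is,\qquad h(\beta_j)=c'_js' .
\end{equation}

We list the strata of dimension $N-1$ in the boundary $\{ss'=0\}$. Consider the pairs of symmetric matrices with $QP=0$ and given ranks, and put $e=\delta-\rank Q-\rank P$. Choosing first the flag $\im Q\subseteq\ker P$, we see that they form an irreducible variety of dimension $\binom{\delta+1}2-\binom{e+1}2$.
\begin{itemize}
\item If $s=1$ and $s'=0$, the equations say that $QP=0$ and $h=P[y-u]$. The dimension is $N-1-\binom{e+1}2$. For $e=0$ and $\rank P=\varrho\ge1$ we call this stratum $D_\varrho$. Exchanging $f$ and $h$ gives strata $D'_\varrho$.
\item If $s=s'=0$, the dimension is at most $N-2$ in the spherical case. In the Euclidean cases $u\in\ker P$ and $v\in\ker Q$, and $u\cdot v=0$ is a further condition when $e>0$. The dimension is then $N-2-\binom e2$. For $e=0$ it is $N-1$, and we call the stratum $D''_\varrho$, where $\varrho=\rank P$.
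\end{itemize}

Next we give local coordinates on $Z$. Split $x=(x',x'')\in\C^{\delta-\varrho}\times\C^\varrho$, and split $y$, $Q$, $P$ accordingly. Replace $x'$ by the new variable $x'+Jx''$, with $J=Q_{11}^{-1}Q_{12}$, and change $y$ dually. On the graph of the Legendre transform this makes $Q$ block diagonal, with blocks $Q_{11}$ and $P_{22}^{-1}$. Near a general point of $D_\varrho$ we can then write
\begin{equation}\label{eq:chart1}
f=A[x']+tB[x'']+2u\cdot x+k,\qquad(B^{-1})_{11}=1 .
\end{equation}
Near a general point of $D''_\varrho$, with $0<\varrho<d$, completing the square in $x'$ gives
\begin{equation}\label{eq:chart2}
\begin{aligned}
f&=t^{-1}\big(A[x'-p]+1\big)+tB[x'']+2q\cdot x'',\\
f^*&=t^{-1}\big(B^{-1}[y''-q]-1\big)+tA^{-1}[y']+2p\cdot y' .
\end{aligned}
\end{equation}
Here $A$ and $B$ are invertible. Both parametrisations extend to $t=0$, where they parametrise an open part of the stratum. Conversely, their parameters are regular functions on $Z$ near the point. This is clear for $J$ and in \eqref{eq:chart1}. In \eqref{eq:chart2} one reads off $A,p,t$ from the restriction of $(f:s)$ to $x''=0$, and $B,q$ from the restriction of $(h:s')$ to $y'=0$. So $Z$ is smooth at these points, and $t$ is a local equation of the boundary. The function $\det Q$ on the graph thus has order $\varrho$ along $D_\varrho$, order $-\varrho$ along $D'_\varrho$, and order $2\varrho-d$ along $D''_\varrho$.

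\begin{prop}\label{prop:fixed}
Consider the solutions of \eqref{eq:cond} on $D_3\cup D'_3$ and, if $M=\C^3$, on $D''_2$. Each of them is reduced, and is a smooth point of the closure of $\Gamma$ with local parameter $t$. If there is at least one, then $G$ is 1-dof, $C_G$ is irreducible, and these solutions correspond bijectively to the fixed points.
\end{prop}

\begin{proof}
At any point of $Z$, each of the $N-1$ equations \eqref{eq:cond} is a nontrivial condition on its own parameters $(\alpha_i,c_i)$ or $(\beta_j,c'_j)$. So for generic parameters there is no solution on any subvariety of dimension at most $N-2$ defined over $\Q$. All boundary solutions are therefore general points of the strata above.

Several strata have no solutions. On $D_1$ or $D'_1$, all $\beta_j$ or all $\alpha_i$ would lie in a hyperplane. On $D_5$ or $D'_5$, which exist only for $S^4$, we would have $c_1=0$ or $c'_1=0$. On $D''_0$ or $D''_d$, one of $f,h$ is a nonzero constant. On $D''_1$ for $\C^3$, the five generic points $\beta_j$ would lie on two parallel planes. Among the other strata, those in the statement are the ones along which $\det Q$ has odd order. A place of $\Gamma$ centred on a stratum of even order has even order.

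At a general point of $D_3$, $D'_3$ or $D''_2$, each equation \eqref{eq:cond} defines a reduced hypersurface in its parameter space. So the incidence variety over the stratum is generically reduced, and by generic smoothness the solutions for generic parameters are reduced. Thus \eqref{eq:cond} defines there a smooth curve transversal to $\{t=0\}$, on which $\det Q$ has odd order. The claim now follows from Lemma~\ref{lem:gamma}, since a branched double cover of an irreducible curve is irreducible.
\end{proof}

\section{Counting the fixed points}

\subsection{Three-dimensional space}

Let $G=K_{4,5}$. On $D_3$ the polynomial $f$ is affine linear, so it is determined by its four values, and $h$ is the unique quadric cone with vertex $u$ through the five $\beta_j$. On $D'_3$ there is no solution, since an affine linear function cannot take five generic values. On $D''_2$ the quadric $f$ is one of the seven pairs of parallel planes through the four $\alpha_i$, and $h$ is the unique quadric cylinder with direction $\im Q$ through the $\beta_j$. So $C_G$ is irreducible with $1+7=8$ fixed points, and its genus is odd and at least three. We will add vertices in such a way that only the first fixed point matters.

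Let $H$ be a 1-dof graph in $\C^3$. Call a point of $C_H$ \emph{tame} if, for a local parameter $\tau$ and $t=\tau^2$, the realisation near it can be written as
\[p_v=\tau^{-1}y_v(t),\qquad y_v\in\C[[t]]^3 .\]
A tame point is fixed, because $\tau\mapsto-\tau$ acts as $-I$, which reverses orientation. We call $y_v(0)$ the \emph{shadow} of $v$.

Two points $x,x'\in\C^3$ are \emph{far} if $|x-x'|^2\ne0$, and \emph{null} to each other otherwise. A triple is \emph{regular} if its points are pairwise far and span a plane on which the bilinear form is nondegenerate. A regular triple has nonzero circumradius. So exactly two points are null to all three of its points; they lie off the plane and are mirror images in it. The points null to two far points form a circle of nonzero radius in their bisecting plane, and any three distinct points of such a circle form a regular triple.

All eight fixed points of $K_{4,5}$ are tame. Write $B=T_0^\top T_0$ over $\C[[t]]$. On $D_3$, the chart \eqref{eq:chart1} gives
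\[y_{a_i}=tT_0\alpha_i,\qquad y_{b_j}=T_0^{-\top}(\beta_j-u).\]
All $a_i$ have shadow $o=0$, and the shadows of the $b_j$ are general points of the cone $|x|^2=0$. In particular any three of them are regular, and no four are coplanar. On $D''_2$, the chart \eqref{eq:chart2} gives
\[y_{a_i}=\big(\sqrt A\,(\alpha'_i-p),\ tT_0\alpha''_i\big),\qquad y_{b_j}=\big(t\beta'_j/\sqrt A,\ T_0^{-\top}(\beta''_j-q)\big).\]
Each $a_i$ has one of the shadows $o_\pm=(\pm\sqrt{-1},0,0)$. The shadows of the $b_j$ are distinct points of the circle null to $o_+$ and $o_-$.

Now let $H'$ be obtained from $H$ by joining a new vertex $w$ to three vertices $1,2,3$. The new lengths $\lambda_1,\lambda_2,\lambda_3$ are generic over the algebraic closure $k_H$ of the field generated by all earlier parameters. All series $y_v$ for $H$ are taken with coefficients in $k_H$. The graph $H'$ is 1-dof, and $C_{H'}$ is the double cover of $C_H$ obtained by adjoining the volume $\sqrt\Delta$ of $w,1,2,3$. Here $\Delta$ is the Gram determinant
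\[\Delta=\lambda_1\lambda_2\lambda_3+2g_{12}g_{13}g_{23}-\lambda_1g_{23}^2-\lambda_2g_{13}^2-\lambda_3g_{12}^2,\qquad g_{ij}=\tfrac12(\lambda_i+\lambda_j-\ell_{ij}).\]
Fixed points of $C_{H'}$ lie over fixed points of $C_H$. At a fixed point of $C_H$ choose a local parameter $\tau$ negated by $\iota$. Then $\Delta$ is a series in $t=\tau^2$, so there are two points above it. Since $\iota$ negates $\sqrt\Delta$,
\begin{equation}\label{eq:rule}
\text{both points are fixed if $\ord_t\Delta$ is odd, and neither is fixed otherwise.}
\end{equation}

\begin{lemma}\label{lem:ext}
Consider a tame point of $C_H$, the shadows of $1,2,3$ at this point, and the two points of $C_{H'}$ above it. A dot denotes the derivative with respect to $t$ at $t=0$.
\begin{enumerate}
\item[(i)] If all three pairs of shadows are far, both points are fixed. If exactly one pair is far, neither is fixed.
\item[(ii)] If the shadows form a regular triple, both points are tame. The shadows of $w$ at them are the two points null to the triple, and $\dot y_w$ is generic over $k_H$.
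\item[(iii)] Suppose that $y_2(0)=y_1(0)$, and that $y_3(0)$ is equal to or far from this point. Suppose that the vectors $\dot y_i-\dot y_1$, for $i\neq1$ with $y_i(0)=y_1(0)$, are jointly generic over the field generated by the shadows. Then the two points are exchanged by an automorphism of $\C$ fixing $k_H(\lambda_1,\lambda_2,\lambda_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell_{ij}=t^{-1}|y_i-y_j|^2$ has a simple pole in $t$ if the shadows are far, and no pole otherwise. In (i) we get $\ord_t\Delta=-3$ and $-2$, respectively.

The equations for $w$ are $|y_w-y_i|^2=t\lambda_i$. In (ii) they have two solutions at $t=0$. At each of them the vectors $y_w(0)-y_i(0)$ are independent, so both lift by Hensel's lemma. Differentiating gives $2(y_w(0)-y_i(0))\cdot(\dot y_w-\dot y_i)=\lambda_i$, so $\dot y_w$ is generic.

In (iii), for each $i\ne1$ with $y_i(0)=y_1(0)$, subtract the first equation from the $i$-th and divide by $t$. At $t=0$ this gives
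\[2(y_w(0)-y_1(0))\cdot(\dot y_i-\dot y_1)=\lambda_1-\lambda_i .\]
The other equations put $y_w(0)$ on an irreducible quadric, namely a cone or a circle. So we are taking the generic fiber of a generic linear projection of this quadric onto a plane or a line. It consists of two reduced points, conjugate over $k_H(\lambda_1,\lambda_2,\lambda_3)$. Their Hensel lifts give the two points of $C_{H'}$.
\end{proof}

Let $H_0$ be obtained from $K_{4,5}$ by joining a vertex $w_0$ to $b_1,b_2,b_3$, and then a vertex $z$ to $w_0,b_4,b_5$. It has $11$ vertices and $26$ edges. For $j\ge1$, let $H_j$ be obtained from $K_{4,5}$ by the following steps:
\begin{itemize}
\item join $w_0$ to $b_1,b_2,b_3$, and join $w'$ to $b_1,b_2,b_4$;
\item for $i=1,\dots,j$, join $x_i$ to $a_1,w',w_{i-1}$, and then join $w_i$ to $b_1,b_3,x_i$;
\item join $z$ to $w_j,b_4,b_5$.
\end{itemize}

\begin{prop}\label{prop:three}
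For every $j\ge0$, the curve $C_{H_j}$ is irreducible of positive even genus. This genus tends to infinity with $j$.
\end{prop}

\begin{proof}
We use the names $b_i$ also for their shadows. At the fixed point on $D_3$, let $o_3$ and $o_4$ be the mirror images of $o$ in the planes $b_1b_2b_3$ and $b_1b_2b_4$. A point null to both $o$ and $o_3$ lies in the first plane. Hence $o_3$ is far from $b_4$ and $b_5$, and in particular $o_3\ne o_4$.

Consider $H_0$. By Lemma~\ref{lem:ext}(ii), adding $w_0$ gives sixteen fixed points, at which $w_0$ has shadow $o_\pm$, $o$ or $o_3$. The shadow $o_3$ occurs exactly once. At that point $w_0,b_4,b_5$ are pairwise far, and at the other fifteen only $b_4,b_5$ are far. By (i), $C_{H_0}$ has exactly two fixed points.

For $j\ge1$ we count modulo four. Suppose that (iii) applies at some step before the last. The automorphism can be chosen to fix all later edge lengths, so the two points have equally many fixed points of $C_{H_j}$ above them. This number is even, by \eqref{eq:rule} applied to $z$. Such a pair contributes a multiple of four, and we discard it.

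After adding $w_0$ and $w'$, the vectors $\dot y_{w_0}$ and $\dot y_{w'}$ are jointly generic over $k_{K_{4,5}}$. The shadows of $a_1,w',w_0$ lie in $\{o_+,o_-\}$ or in $\{o,o_3,o_4\}$. The latter triple is regular, since it lies on the circle null to $b_1$ and $b_2$. So (iii) applies to $x_1$ at all fixed points except the one where these shadows are $o,o_4,o_3$. There, by (ii), the shadow of $x_1$ is $b_1$ or $b_2$. In the first case (iii) applies to $w_1$. In the second case (ii) applies, and $w_1$ has shadow $o$ or $o_3$. If it is $o$, then (iii) applies to $x_2$, or, when $j=1$, part (i) leaves no fixed point. If it is $o_3$, the argument repeats. In the end a single point remains, at which $w_j$ has shadow $o_3$, and by (i) it contributes two fixed points.

So for every $j$ the total number of fixed points is $2$ modulo $4$. Every component has the same even number of them, so the number of components is odd. But the components are conjugate, so they have equal degrees over the irreducible curve $C_{K_{4,5}}$, and these degrees add up to a power of two. Hence $C_{H_j}$ is irreducible, and its genus is even by \eqref{eq:RH}. It covers a curve of genus at least three, with degree tending to infinity, which gives the remaining claims.
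\end{proof}

\subsection{Dimension four and higher}

The next count uses Segre classes in the same way as the computation of the algebraic degree of semidefinite programming in \cite{vBR}.

\begin{prop}\label{prop:four}
In $\C^4$ and in $S^4$, the graph $K_{6,8}^-$ is 1-dof, and its generic configuration curve is irreducible of positive even genus.
\end{prop}

\begin{proof}
We regard the $\beta_j$ as points of $\PP^4$, the closure of $\C^4$ or the projectivisation of $\C^5$. If $Q$ has corank three, then $u+\im Q$ defines a line $\Lambda(f)\subset\PP^4$. A point of $D_3$ is such an $f$ together with a quadric $h$ of rank three which is singular along $\Lambda(f)$. The $f$ of corank three with $f(\alpha_i)=c_i$ for $i\le m$ form a variety $\Theta_m$ of dimension $9-m$. Let $[\Theta_m]$ be the class of its push-forward under $\Lambda$ to the Grassmannian of lines.

Let $\mathcal Q$ be the rank three quotient bundle on the Grassmannian. Its Chern classes are the Schubert classes $\sigma_1,\sigma_2,\sigma_3$. The first three Chern classes of $\operatorname{Sym}^2\mathcal Q$ are
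\[\gamma_1=4\sigma_1,\qquad \gamma_2=5\sigma_1^2+5\sigma_2,\qquad \gamma_3=2\sigma_1^3+11\sigma_1\sigma_2+7\sigma_3 .\]
The quadrics singular along a line form the $\PP^5$-bundle of lines in $\operatorname{Sym}^2\mathcal Q^*$. Passing through a point is a section of $\mathcal O(1)$, and these sections have no common zero. So, after compactifying $\Theta_m$, the $n=14-m$ generic points $\beta_j$ give no solutions over the added boundary. By Proposition~\ref{prop:fixed} and its proof, all solutions have rank three and are reduced. Their number is thus the product of $[\Theta_m]$ with the Segre class of degree $n-5$. For $n=6$ this class is $\gamma_1=4\sigma_1$. For $n=8$ it is
\[\gamma_1^3-2\gamma_1\gamma_2+\gamma_3=26\sigma_1^3-29\sigma_1\sigma_2+7\sigma_3=4\sigma_3+23\sigma_{2,1},\]
as $\sigma_1^3=\sigma_3+2\sigma_{2,1}$ and $\sigma_1\sigma_2=\sigma_3+\sigma_{2,1}$. The number of solutions on $D_3\cup D'_3$ is therefore
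\begin{equation}\label{eq:F}
F=23\,\sigma_{2,1}[\Theta_6]+4\,\sigma_3[\Theta_6]+4\,\sigma_1[\Theta_8].
\end{equation}
It remains to evaluate $\sigma_{2,1}=\sigma_1\sigma_{1,1}$ on $\Theta_6$.

In $\C^4$ we have $f=(\mu\cdot x)^2+2u\cdot x+k$. Let $(\omega_i)$ be the affine dependence of the six $\alpha_i$, scaled so that $\sum\omega_ic_i=1$. The equations of $\Theta_6$ say that $\psi(\mu):=\sum\omega_i(\mu\cdot\alpha_i)^2$ equals $1$, and they determine $k$ and $u=u_0+u_2(\mu)$, with $u_0$ constant and $u_2$ homogeneous quadratic. Thus $[\mu]$ identifies $\Theta_6$ with an open subset of $\PP^3$, and $\Lambda$ is spanned by
\[(\mu,0)\quad\text{and}\quad\big(\psi(\mu)u_0+u_2(\mu),\ \psi(\mu)\big).\]
If these vectors were dependent for some $\mu\neq0$, then $\psi(\mu)=0$ and $u_2(\mu)\in\C\mu$. The six generic points $\alpha_i\in\C^4$ would then lie on two parallel hyperplanes, which is impossible. So $\Lambda$ extends to $\PP^3$, and the tautological subbundle pulls back to $\mathcal O(-1)\oplus\mathcal O(-2)$. Hence $\sigma_1\sigma_{1,1}[\Theta_6]=3\cdot2=6$.

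In $S^4$ we have $f=(\mu\cdot x)(\nu\cdot x)$, and $\Lambda$ is spanned by $\mu$ and $\nu$. The class $\sigma_{1,1}$ restricts $[\mu]$ and $[\nu]$ to a general $\PP^3$. The products $(\mu\cdot\alpha_i)(\nu\cdot\alpha_i)$ define a rational map $\PP^3\times\PP^3\dashrightarrow\PP^5$. It has finitely many base points, none on the diagonal. The closure of its fiber over the generic point $(c_1:\dots:c_6)$ is a reduced curve cut out by five equations of bidegree $(1,1)$, and it misses the diagonal. On this curve $\sigma_1$ pulls back to $\mathcal O(1,1)$, which has degree $\binom63=20$. Each $f$ comes from two ordered pairs, so $\sigma_1\sigma_{1,1}[\Theta_6]=10$.

In both cases \eqref{eq:F} gives $F\equiv2\pmod4$ and $F\ge138$. The claim follows from Proposition~\ref{prop:fixed} and \eqref{eq:RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Propositions~\ref{prop:three} and~\ref{prop:four} cover $\C^3$, $\C^4$ and $S^4$. For the other spaces we use coning \cite{Wh}. Let $G$ be 1-dof in $S^d$, and join a new vertex to all its vertices. In $\C^{d+1}$, place the new vertex at the origin. In $S^{d+1}$, place it at a pole, and project the other vertices to the equatorial hyperplane. In both cases the old vertices become vectors in $\C^{d+1}$ with prescribed norms. Scaling them to unit vectors gives a realisation of $G$ in $S^d$ with generic edge lengths, and this can be reversed. So the cone is 1-dof in $\C^{d+1}$ and in $S^{d+1}$, with the same configuration curve as $G$. Now use induction, starting from $S^4$.
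\end{proof}

\subsection{The three-dimensional sphere}

On $S^3$ fixed points at infinity are not excluded. We show that the freedom to replace a vertex by its antipode makes their number divisible by four.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We have $|E|=3|V|-7$. If $|V|=4$, then $G$ consists of two triangles rotating about a common edge, and the genus is zero. Let $|V|\ge5$.

We first show that $G$ is $3$-connected. Otherwise $G$ is the union of two induced subgraphs on sets $V_1,V_2$ with $|V_i|\ge3$ and $|V_1\cap V_2|=2$. Each has at most $3|V_i|-6$ edges. If $V_1\cap V_2$ is an edge, both attain this bound. If it is not, one of them does, and that one is not a triangle. In either case $G$ has a minimally rigid subgraph with at least four vertices. The volume of four of them is a nonzero constant on $C$, which contradicts $\iota(C)=C$.

The \emph{pattern} of a fixed point is the set of pairs $\{v,w\}$ for which $\ell_{vw}$ takes the value $1$ or $-1$ at that point, together with these signs. We claim that every pattern contains all pairs from some three vertices.

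Take a local parameter $\tau$ negated by $\iota$. All $\ell_{vw}$ lie in $K$, so they define a four-dimensional quadratic space over $K$. Its discriminant is the square of a volume, and has odd order in $t$ because volumes lie in $\tau K$. The ends of an edge $\{1,2\}$ span a plane with constant invertible Gram matrix. As $K$ has only the square classes $1$ and $t$, the orthogonal complement of this plane has the form $x^2+ty^2$. We may therefore assume that $p_1,p_2$ are constant and that
\[p_v\in K^3\times\tau K\subset L^4\qquad\text{for all }v.\]
Some $p_v$ has a pole. Otherwise $\tau=0$ would give a realisation in $S^2$ with generic edge lengths, and so $3|V|-7\le2|V|-3$.

If $p_v$ has a pole, its leading coefficient is isotropic. It lies in $\C^3\times0$ or in $0\times\C$, hence in $\C^3\times0$. Adjacent vertices with poles have orthogonal leading coefficients, and orthogonal isotropic vectors in $\C^3$ are proportional. Let $V'$ be a connected component of the subgraph induced by the vertices with poles, and let $\xi$ be the common leading direction. A neighbour $w\notin V'$ of $V'$ has no pole, and $p_w(0)$ is a unit vector in $\xi^\perp\subset\C^3$. Since $\xi^\perp/\C\xi$ is one-dimensional, any two such vectors have inner product $\pm1$. In particular $1$ and $2$ are not both neighbours of $V'$, so the neighbours of $V'$ separate $G$. There are thus at least three of them, and the claim follows.

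For $\varepsilon\in\{\pm1\}^V$, the map $p_v\mapsto\varepsilon_vp_v$ takes $C$ to a component of another generic fiber. It commutes with $\iota$, and multiplies the sign of $\{v,w\}$ in a pattern by $\varepsilon_v\varepsilon_w$. A field automorphism carries that component back to $C$ and preserves patterns. So patterns in the same orbit of $\{\pm1\}^V$ occur equally often on $C$. By the claim, the orbit of any pattern that occurs has size divisible by four. Hence $4\mid F$, and $g(C)$ is odd by \eqref{eq:RH}.
\end{proof}

\section{Further remarks}

The description of the boundary in Section~\ref{sec:bip} can be checked against known numbers; this check is not used above. For $K_{4,5}$, a count of pairs of planes gives $30$ solutions on $D_2$ and $35$ on $D'_2$. For further points $\alpha,\beta$, the functions $f^*(\beta)$ and $f(\alpha)$ on $\Gamma$ then have $1+30+7=38$ and $35+7=42$ poles. These are the numbers of solutions found in \cite{KBTA} for $K_{4,6}$ and $K_{5,5}$.

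Theorem~\ref{thm:main} leaves one case of the parity question open: graphs in $S^3$ for which the reflection moves the components. In dimension two we handled this situation with Theorem~\ref{thm:LMSW}, and we do not know an analogous description of the components in dimension three.

\begin{conjecture}
Every component of the generic configuration curve of a 1-dof graph in $S^3$ has genus zero or odd genus.
\end{conjecture}

We also do not know the smallest positive even genus in $\C^3$, or whether eleven is the smallest number of vertices for which one occurs.

\begin{thebibliography}{99}

\bibitem{BR} E.~D. Bolker and B.~Roth. When is a bipartite graph a rigid framework? \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{vBR} H.-C. Graf von Bothmer and K.~Ranestad. A general formula for the algebraic degree in semidefinite programming. \emph{Bull. Lond. Math. Soc.} 41 (2009), 193--197.

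\bibitem{DG} S.~Dewar and G.~Grasegger. The number of realisations of a rigid graph in Euclidean and spherical geometries. arXiv:2309.16416.

\bibitem{DNS} S.~Dewar, A.~Nixon and B.~Smith. Odd realisation numbers of rigid graphs. arXiv:2611.12245.

\bibitem{ELW} H.~Esnault, M.~Levine and O.~Wittenberg. Index of varieties over Henselian fields and Euler characteristics of coherent sheaves. \emph{J. Algebraic Geom.} 24 (2015), 693--718.

\bibitem{KBTA} Y.~Kuang, S.~Burgess, A.~Torstensson and K.~\AA str\"om. A complete characterization and solution to the microphone position self-calibration problem. In \emph{Proc. IEEE ICASSP}, 2013.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{Liu} Q.~Liu. \emph{Algebraic Geometry and Arithmetic Curves}. Oxford University Press, 2002.

\bibitem{LMSW} N.~Lubbes, M.~Makhul, J.~Schicho and A.~Warren. Irreducible components of sets of points in the plane that satisfy distance conditions. arXiv:2403.00392.

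\bibitem{STW24} J.~Schicho, A.~K. Tewari and A.~Warren. On the genus of one degree of freedom planar linkages via tropical geometry. arXiv:2408.00449.

\bibitem{STW26} J.~Schicho, A.~K. Tewari and A.~Warren. The genus of configuration curves of planar linkages is generically odd. arXiv:2603.11641.

\bibitem{Wh} W.~Whiteley. Cones, infinity and 1-story buildings. \emph{Structural Topology} 8 (1983), 53--70.

\end{thebibliography}

\end{document}
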